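\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[Weak Expectations and Self-Coding Elements]{Connes Embeddability, Weak Expectations and Self-Coding Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of N.~Brown's theorem that the separable
II$_1$-factors which embed in $R^{\omega}$ are exactly those with a
weak expectation relative to some weakly dense C$^*$-subalgebra.  The
subalgebra is written down directly: it is spanned by the elements whose
diagonal corners form a lift of the element itself.
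\end{abstract}

\maketitle

\section{Introduction}

Connes asked in \cite{connes} whether the ultrapower $R^{\omega}$ of
the hyperfinite II$_1$-factor $R$ contains a copy of every separable
II$_1$-factor.  The answer is now known to be negative \cite{mipre},
so an intrinsic description of the embeddable factors describes a
proper subclass.  One such description uses Blackadar's relative form
\cite{blackadar} of Lance's weak expectation property \cite{lance}.

\begin{defn}
Suppose $A$ is a weakly dense C$^*$-subalgebra of a von Neumann
algebra $M \subset B(H)$.  A {\em weak expectation relative to $A$} is
a unital completely positive (u.c.p.) map $B(H) \to M$ which fixes $A$
pointwise.
\end{defn}

The choice $A = M$ gives injectivity, which singles out $R$ among the
separable II$_1$-factors \cite{connes}.  Brown found that leaving $A$
free singles out the embeddable ones (\cite{brown:wep}; see also
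\cite[Theorem 6.3.1]{brown:memoir}, and \cite{brown:tracial} for McDuff
factors).

\begin{thm}[Brown]
\label{thm:main}
For a separable II$_1$-factor $M \subset B(H)$ the following are
equivalent.
\begin{enumerate}
\item There is an embedding $M \hookrightarrow R^{\omega}$.
\item There is a weak expectation $B(H) \to M$ relative to some weakly
dense C$^*$-subalgebra of $M$.
\end{enumerate}
\end{thm}

The proofs of (1) $\Longrightarrow$ (2) known to us, in
\cite{brown:wep} and in the expositions \cite{capraro, capraro-lupini},
all go through $C^*({\mathbb F}_{\infty})$.  This algebra is first
placed faithfully and densely inside $M$, using Choi's theorem that it
is residually finite dimensional \cite{choi} and an induction over a
tower of free products.  Its generators are then lifted to unitary
matrices to show that the trace is an invariant mean.  Finally, a
characterization of invariant means supplies the weak expectation.

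Here we replace those steps by one observation.  An element of
$M \subset R^{\omega}$ lifts to a sequence in $R$, and $M$ has room to
store such a sequence in orthogonal corners of small total trace.  Call
an element {\em self-coding} if its corners store its own lift.  These
elements evidently form a $*$-algebra, and reading off the corners is a
u.c.p.\ map which fixes them.  They are also dense.  Writing a lift into
the corners changes the element, so the lift has to be corrected, but
the corrections decrease geometrically.  The argument needs no free
groups, no residual finite dimensionality and no separability; it
applies even to $M = R^{\omega}$.

Two ingredients are taken from \cite{brown:wep}: the use of a sequence
of small corners, and the passage from $\ell^{\infty}(R)$ to $M$ by a
conditional expectation.  To our knowledge the self-coding algebra and
the proof of its density are new.  The implication
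(2) $\Longrightarrow$ (1) rests on ideas of Connes \cite{connes} and
Kirchberg \cite{kirchberg}.  For it we claim only a shorter
arrangement, which we give in full.

The construction also gives Brown's approximation property, with one
copy of $R$ serving for the whole unit ball.

\begin{cor}
\label{cor:approx}
For each II$_1$-factor $M \subset R^{\omega}$ and each $\epsilon > 0$
there is a unital complete order embedding $\Lambda : R \to M$ such
that every contraction in $M$ is within $\epsilon$ of $\Lambda(R)$ in
2-norm.
\end{cor}

We write $\tau$ for the trace of any II$_1$-factor and put
$\|x\|_2 = \tau(x^*x)^{1/2}$.  Embeddings are unital, and a factor is
called separable if it is separable in 2-norm.  Fix a free ultrafilter
$\omega$ on ${\mathbb N}$.  The class in $R^{\omega}$ of
$r = (r_n) \in \ell^{\infty}(R)$ is denoted by $[r]$, so that
$\tau([r]) = \lim_{\omega} \tau(r_n)$, and $r$ is called a {\em lift} of
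$[r]$.  Contractions have contractive lifts.  We use the following
textbook facts (see e.g.\ \cite{brown-ozawa}).

\begin{enumerate}
\item[(a)] Every II$_1$-factor contains a unital copy of $R$.  Every
finite dimensional C$^*$-algebra with a faithful tracial state has a
trace preserving embedding into $R$.
\item[(b)] The factor $R$ is injective: u.c.p.\ maps into $R$ extend
from unital C$^*$-subalgebras.  Every subfactor of $R^{\omega}$ is the
range of a conditional expectation.
\item[(c)] The unit ball of a II$_1$-factor $M$ is complete in 2-norm,
and on it the 2-norm gives the strong topology.  By uniqueness of GNS
representations, a unital trace preserving $*$-homomorphism from a
weakly dense unital $*$-subalgebra of $M$ into $R^{\omega}$ extends to
an embedding of $M$.
\end{enumerate}

\section{Invariant means and compressions}

An {\em invariant mean} for a group $G$ of unitaries on $H$ is a state
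$\psi$ on $B(H)$ with $\psi(uTu^*) = \psi(T)$ for all $u \in G$ and
$T \in B(H)$.  In this section we turn such a state into a homomorphism
to $R^{\omega}$.

Let $D$ be the convex set of positive finite rank operators $h$ on $H$
with $\Tr(h) = 1$.  Write $\|\cdot\|_1$ and $\|\cdot\|_{\HS}$ for the
trace and Hilbert--Schmidt norms.  We need the Powers--St{\o}rmer
inequality \cite[Lemma 4.1]{powers-stormer}: for positive trace class
operators $h$ and $k$,
$$\|h^{1/2} - k^{1/2}\|_{\HS}^2 \leq \|h - k\|_1.$$

The lemma below slices $h$ into spectral projections, as Connes did in
\cite{connes} following Namioka \cite{namioka}.  The map is essentially
that of \cite[Lemma 2.2]{brown:wep}, which comes from Haagerup by way
of \cite[Theorem 6.1]{ozawa}.  Letting it take values in $R$ removes
the rational eigenvalues and the auxiliary tensor factor used there,
and we estimate the error in multiplication directly.

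\begin{lem}
\label{lem:slice}
Given $h \in D$, there is a u.c.p.\ map $\phi : B(H) \to R$ such that,
for every $T \in B(H)$ and every unitary $u \in B(H)$,
$$\tau(\phi(T)) = \Tr(hT), \qquad
\|\phi(Tu) - \phi(T)\phi(u)\|_2^2
\leq 2\|T\|^2 \|uhu^* - h\|_1^{1/2}.$$
\end{lem}

\begin{proof}
Let $t_1 < \cdots < t_m$ be the nonzero eigenvalues of $h$ and let
$t_0 = 0$.  Put $c_k = t_k - t_{k-1}$ and
$P_k = 1_{[t_k,\infty)}(h)$, so that $h = \sum_k c_k P_k$.  Then
$(b_k) \mapsto \sum_k c_k \Tr(b_k)$ is a faithful tracial state on
$\bigoplus_k B(P_kH)$.  By (a) we may regard this algebra, with this
trace, as a subalgebra of $R$.  The map
$\phi(T) = \bigoplus_k P_kTP_k$ is u.c.p.\ and satisfies
$\tau(\phi(T)) = \Tr(hT)$.

The $k$th block of $\phi(Tu) - \phi(T)\phi(u)$ is $P_kT(1-P_k)uP_k$, so
it suffices to bound $\sum_k c_k \|(1-P_k)uP_k\|_{\HS}^2$.  Take an
orthonormal basis $(e_i)$ of $H$ with $he_i = \lambda_i e_i$, and put
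$u_{ij} = \langle ue_j, e_i \rangle$.  The entry $u_{ij}$ survives in
$(1-P_k)uP_k$ exactly when $\lambda_i < t_k \leq \lambda_j$.  If
$\lambda_i < \lambda_j$, the corresponding $c_k$ add up to
$\lambda_j - \lambda_i$.  Hence
\begin{align*}
\sum_k c_k \|(1-P_k)uP_k\|_{\HS}^2
&= \sum_{\lambda_i < \lambda_j} (\lambda_j - \lambda_i)\,|u_{ij}|^2 \\
&\leq 2\sum_{i,j} \lambda_j^{1/2}\,
   \big|\lambda_j^{1/2} - \lambda_i^{1/2}\big|\,|u_{ij}|^2 \\
&\leq 2\,\|uh^{1/2}\|_{\HS}\,\|uh^{1/2} - h^{1/2}u\|_{\HS},
\end{align*}
by Cauchy--Schwarz.  Now $\|uh^{1/2}\|_{\HS} = 1$, and the last factor
equals $\|uh^{1/2}u^* - h^{1/2}\|_{\HS}$, which is at most
$\|uhu^* - h\|_1^{1/2}$ by Powers--St{\o}rmer.
\end{proof}

\begin{prop}
\label{prop:mean}
If $\psi$ is an invariant mean for a countable group $G$ of unitaries
on $H$, then there is a unital $*$-homomorphism
$\pi : \operatorname{span} G \to R^{\omega}$ with
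$\tau \circ \pi = \psi$ on $\operatorname{span} G$.
\end{prop}

\begin{proof}
We use Day's convexity argument \cite{day}.  Write
$G = \{u_1, u_2, \ldots\}$.  Convex combinations of vector states are
weak$^*$ dense in the state space of $B(H)$, so some net $(h_{\alpha})$
in $D$ satisfies $\Tr(h_{\alpha}T) \to \psi(T)$ for all $T$.  By
invariance, $u_jh_{\alpha}u_j^* - h_{\alpha} \to 0$ weakly in the trace
class ${\mathcal T}$.  Thus, for each $n$, the convex set
$$\Big\{ \big(u_jhu_j^* - h,\ \Tr(hu_j) - \psi(u_j)\big)_{j \leq n} :
h \in D \Big\} \subset ({\mathcal T} \oplus {\mathbb C})^n$$
has $0$ in its weak closure, and therefore in its norm closure.  We
obtain a sequence $(h_n)$ in $D$ such that
$\|uh_nu^* - h_n\|_1 \to 0$ and $\Tr(h_nu) \to \psi(u)$ for all
$u \in G$.

Let $\phi_n$ be the map which Lemma \ref{lem:slice} assigns to $h_n$,
and put $\pi(T) = [(\phi_n(T))_n]$.  Then $\pi$ is unital, linear and
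$*$-preserving.  For $u, v \in G$ the lemma gives
$\pi(vu) = \pi(v)\pi(u)$ and $\tau(\pi(u)) = \psi(u)$.
\end{proof}

\section{Self-coding elements}

In this section $M \subset R^{\omega}$ is a II$_1$-factor, separable or
not.  Choose nonzero orthogonal projections $q_1, q_2, \ldots \in M$
with sum $1$ and, using (a), unital embeddings
$\theta_n : R \to q_nMq_n$.  Since $R$ has a unique tracial state,
$\|\theta_n(y)\|_2^2 = \tau(q_n)\|y\|_2^2$ for all $y \in R$.

\begin{defn}
An element $a \in M$ is {\em self-coding} if it has a lift $(r_n)$ such
that
$$q_na = aq_n = \theta_n(r_n) \quad
\text{for all but finitely many } n.$$
\end{defn}

Lifts and corners are both added, multiplied and starred coordinatewise.
Hence the self-coding elements form a unital $*$-subalgebra
${\mathcal A}$ of $M$.

To find such elements we solve an equation.  Let $X$ be the unit ball
of $\ell^{\infty}(R)$, with the metric
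$d(r,s) = \sup_n \|r_n - s_n\|_2$.  It is complete by (c), and
$\|[r] - [s]\|_2 \leq d(r,s)$.  The next proof is the successive
approximation familiar from the open mapping theorem; see
\cite{arutyunov} for its general metric form.

\begin{lem}
\label{lem:fixed}
Let $F$ map $X$ into the unit ball of $R^{\omega}$, and suppose that
$\|F(r) - F(s)\|_2 \leq \frac{1}{3}\,d(r,s)$ for all $r,s \in X$.  Then
$[r] = F(r)$ for some $r \in X$.
\end{lem}

\begin{proof}
Suppose $r \in X$ satisfies $\|[r] - F(r)\|_2 < \epsilon$, and let
$s \in X$ be a lift of $F(r)$.  The set of $n$ with
$\|r_n - s_n\|_2 < \epsilon$ belongs to $\omega$, so replacing $s_n$ by
$r_n$ for all other $n$ does not change $[s]$.  After this replacement,
$$d(r,s) \leq \epsilon \quad \text{and} \quad
\|[s] - F(s)\|_2 = \|F(r) - F(s)\|_2 < \epsilon/2.$$
Start with $r = 0$ and $\epsilon = 2$, and repeat.  This gives
$r^{(m)} \in X$ for which both $d(r^{(m)}, r^{(m+1)})$ and
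$\|[r^{(m)}] - F(r^{(m)})\|_2$ are at most $2^{1-m}$.  The limit of this
Cauchy sequence solves the equation.
\end{proof}

\begin{prop}
\label{prop:dense}
The algebra ${\mathcal A}$ is weakly dense in $M$.
\end{prop}

\begin{proof}
Let $x \in M$ be a contraction.  Put $p = q_1 + \cdots + q_k$, with $k$
so large that $\delta = \|1 - p\|_2 \leq 1/3$.  For $r \in X$ define
$$F(r) = pxp + \sum_{n > k} \theta_n(r_n).$$
The summands are contractions in orthogonal corners, so $F(r)$ is a
contraction in $M$.  Moreover,
$$\|F(r) - F(s)\|_2^2 = \sum_{n > k} \tau(q_n)\|r_n - s_n\|_2^2
\leq \delta^2 d(r,s)^2.$$
By Lemma \ref{lem:fixed}, some $r \in X$ is a lift of $a = F(r)$.  This
$a$ is self-coding, and
$\|a - x\|_2 \leq \|a - pxp\|_2 + \|pxp - x\|_2 \leq 3\delta$.  Since
$\delta \to 0$ as $k \to \infty$, density follows from (c).
\end{proof}

\section{Proof of the main result}

We now combine Propositions \ref{prop:dense} and \ref{prop:mean}.

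\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Longrightarrow$ (2).  Regard $M$ as a subfactor of $R^{\omega}$
and keep the notation of Section 3.  By (b) there is a conditional
expectation $E : R^{\omega} \to M$, and each
$\theta_n^{-1} : \theta_n(R) \to R$ extends to a u.c.p.\ map
$\rho_n : B(q_nH) \to R$.  Define a u.c.p.\ map $\Phi : B(H) \to M$ by
\begin{equation}
\label{eq:phi}
\Phi(T) = E\big( \big[ (\rho_n(q_nTq_n))_n \big] \big).
\end{equation}
If $a$ is self-coding with lift $(r_n)$, then $\rho_n(q_naq_n) = r_n$
for all large $n$, and so $\Phi(a) = E(a) = a$.  Thus $\Phi$ fixes the
norm closure of ${\mathcal A}$, which is a weakly dense C$^*$-subalgebra
by Proposition \ref{prop:dense}.

(2) $\Longrightarrow$ (1).  Let $\Phi$ be a weak expectation relative
to $A$.  Since $\Phi(1) = 1$, we may assume $1 \in A$.  As $M$ is
separable, the unitary group of $A$ has a countable subgroup $G$ which
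is dense in 2-norm.  Then $\operatorname{span} G$ is weakly dense in
$M$.  Since $\Phi$ fixes $A$, it is an $A$-bimodule map (Choi's
multiplicative domain theorem, \cite[Proposition 1.5.7]{brown-ozawa}).
Hence $\Phi(uTu^*) = u\Phi(T)u^*$ for $u \in G$, and $\tau \circ \Phi$
is an invariant mean for $G$ which agrees with $\tau$ on $A$.
Proposition \ref{prop:mean} gives a trace preserving unital
$*$-homomorphism $\operatorname{span} G \to R^{\omega}$, and by (c) it
extends to an embedding of $M$.
\end{proof}

The corollary needs only formula \eqref{eq:phi} and the direct sum
device from the end of \cite{brown:wep}.

\begin{proof}[Proof of Corollary \ref{cor:approx}]
Fix a unital copy $R_0 \subset M$ of $R$, and choose the $q_n$ and the
ranges of the $\theta_n$ inside $R_0$.  If $r \in X$ is a lift of a
contraction $x \in M$, then $y = \sum_n \theta_n(r_n)$ is a contraction
in $R_0$, and $\Phi(y) = x$ by \eqref{eq:phi}.

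Take a projection $p \in M$ with $0 < 3\|1-p\|_2 < \epsilon$ and a
unital embedding $\nu : R_0 \to (1-p)M(1-p)$.  Define a u.c.p.\ map
$\Lambda : R_0 \to M$ by $\Lambda(z) = p\Phi(z)p + \nu(z)$.  Compression
by $1-p$ followed by $\nu^{-1}$ is a completely positive inverse on its
range, so $\Lambda$ is a complete order embedding.  With $x$ and $y$ as
above,
$$\|x - \Lambda(y)\|_2 \leq \|x - pxp\|_2 + \|\nu(y)\|_2
\leq 3\|1-p\|_2 < \epsilon. \qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{arutyunov}
A.~V. Arutyunov, \emph{Covering mappings in metric spaces and fixed
points}, Dokl. Math. \textbf{76} (2007), 665--668.

\bibitem{blackadar}
B.~E. Blackadar, \emph{Weak expectations and injectivity in operator
algebras}, Proc. Amer. Math. Soc. \textbf{68} (1978), 49--53.

\bibitem{brown:tracial}
N.~P. Brown, \emph{Tracial invariants, classification and II$_1$ factor
representations of Popa algebras}, arXiv:math/0111286.

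\bibitem{brown:wep}
N.~P. Brown, \emph{Connes' embedding problem and Lance's WEP}, Int.
Math. Res. Not. (2004), no.~10, 501--510; arXiv:math/0305167.

\bibitem{brown:memoir}
N.~P. Brown, \emph{Invariant means and finite representation theory of
C$^*$-algebras}, Mem. Amer. Math. Soc. \textbf{184} (2006), no.~865.

\bibitem{brown-ozawa}
N.~P. Brown and N.~Ozawa, \emph{C$^*$-algebras and finite-dimensional
approximations}, Grad. Stud. Math. \textbf{88}, Amer. Math. Soc., 2008.

\bibitem{capraro}
V.~Capraro, \emph{A survey on Connes' embedding conjecture},
arXiv:1003.2076.

\bibitem{capraro-lupini}
V.~Capraro and M.~Lupini, \emph{Introduction to sofic and hyperlinear
groups and Connes' embedding conjecture}, Lecture Notes in Math.
\textbf{2136}, Springer, 2015.

\bibitem{choi}
M.-D. Choi, \emph{The full C$^*$-algebra of the free group on two
generators}, Pacific J. Math. \textbf{87} (1980), 41--48.

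\bibitem{connes}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math.
(2) \textbf{104} (1976), 73--115.

\bibitem{day}
M.~M. Day, \emph{Amenable semigroups}, Illinois J. Math. \textbf{1}
(1957), 509--544.

\bibitem{mipre}
Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen,
\emph{MIP$^*$ = RE}, arXiv:2001.04383.

\bibitem{kirchberg}
E.~Kirchberg, \emph{Discrete groups with Kazhdan's property T and
factorization property are residually finite}, Math. Ann. \textbf{299}
(1994), 551--563.

\bibitem{lance}
E.~C. Lance, \emph{On nuclear C$^*$-algebras}, J. Funct. Anal.
\textbf{12} (1973), 157--176.

\bibitem{namioka}
I.~Namioka, \emph{F{\o}lner's conditions for amenable semi-groups},
Math. Scand. \textbf{15} (1964), 18--28.

\bibitem{ozawa}
N.~Ozawa, \emph{About the QWEP conjecture}, Internat. J. Math.
\textbf{15} (2004), 501--530.

\bibitem{powers-stormer}
R.~T. Powers and E.~St{\o}rmer, \emph{Free states of the canonical
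anticommutation relations}, Comm. Math. Phys. \textbf{16} (1970),
1--33.

\end{thebibliography}

\end{document}
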